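\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{nota}{Notation}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Sim}{sim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{\mathrm{Id}}
\newcommand{\h}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\oo}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Sharp bounds for canonical unitarizers}
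\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conditional expectation $E$ onto the relative commutant of a $*$-representation assigns a canonical unitarizer to every conjugate $\pi$ of that representation. Andruchow, Corach and Stojanoff asked whether its condition number equals $\|\pi\|_{c.b.}$, and Miglioli and Schlicht gave a partial answer.

We show that the answer is negative in general and determine when it is positive. If $E$ has finite index or the ambient algebra is injective, the condition number is at most $\|\pi\|_{c.b.}^{2-2/\Ind(E)}$. This bound is sharp, and we identify the best exponent for each such $E$. Without these assumptions there is in general no bound in terms of $\|\pi\|_{c.b.}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Haagerup \cite{Ha}, a unital homomorphism $\pi$ from a $C^*$-algebra $A$ into $\B(\h)$ is similar to a $*$-homomorphism exactly when it is completely bounded, and $\|\pi\|_{c.b.}$ is then the least condition number $\|s\|\|s^{-1}\|$ of a similarity that achieves this. Kadison's problem asks whether boundedness is enough. We refer to \cite{Pi1} for its history and to \cite{OAI} for a recently announced solution, which we do not use. These results concern the existence of a unitarizer. Our subject is the quality of one particular unitarizer.

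Let $\rho$ be a $*$-homomorphism from $A$ into a $C^*$-algebra $B\subseteq\B(\h)$, and let $E$ be a conditional expectation from $B$ onto $\rho(A)'\cap B$. Andruchow, Corach and Stojanoff \cite{ACS1,ACS2} used the splitting theorem of Porta and Recht to attach a canonical positive unitarizer to each $\pi$ conjugate to $\rho$ in $B$. Write $\can(\pi)$ for its condition number. They asked whether $\can(\pi)=\|\pi\|_{c.b.}$. We follow the formulation of this question in \cite[Chapter 5]{MS}.

The closest earlier result, and the only answer we know of, is \cite[Theorem 5.3]{MS}. There Miglioli and Schlicht, building on work of Conde and Larotonda \cite{CL}, prove the equality under two assumptions. The first is that $\|\I-E\|=1$. The second is that every unitarizable group in $B$ has the same similarity number in $B$ as in $\B(\h)$.

We show that the second assumption can be dropped, and that the resulting statement is the case $\Ind(E)=2$ of the inequality
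\[
\|\pi\|_{c.b.}\leq\can(\pi)\leq\|\pi\|_{c.b.}^{\,2-2/\Ind(E)},
\]
where $\Ind(E)$ is the Pimsner--Popa index. This inequality holds in every $C^*$-algebra $B$ when the index is finite. It holds for every $E$ when $B$ is an injective von Neumann algebra, so that in $\B(\h)$ one always has $\can(\pi)\leq\|\pi\|_{c.b.}^2$.

Chapter 2 contains the definitions and two lemmas on the index. In Chapter 3 we reduce the question to linear best approximation. This gives a criterion for equality at a single $\pi$ and a counterexample on $\C^3$.

In Chapter 4 we prove the inequality above, together with the best exponent for each $E$ (Theorem \ref{main}). For representations of infinite multiplicity the inequality cannot be improved at any size of $\|\pi\|_{c.b.}$.

Chapter 5 classifies the cases in which the equality holds for all conjugates of $\rho$. For $B=\B(\h)$ this happens exactly when $\rho$ is irreducible or $\dim\rho(A)\leq2$. In all other cases the best exponent lies between $(6+4\sqrt6)/15$ and $2$, and both values occur.

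In Chapter 6 we construct a type $\mathrm{II}_\infty$ example in which $\|\pi_n\|_{c.b.}\to1$ while $\can(\pi_n)\to\infty$. Some assumption on $B$ is therefore needed when the index is infinite.

\section{Preliminaries}

\subsection{Canonical unitarizers and similarity numbers}

We first fix the notation and state the known results on which the article rests. Algebras, subalgebras and homomorphisms are unital, with the obvious exceptions of ideals and corners. Conditional expectations are not assumed to be faithful or normal.

For a $C^*$-algebra $C$ we write $C_s$, $G_C$ and $U_C$ for its self-adjoint, invertible and unitary elements. For $g\in G_C$ and $x\in C_s$ put
\[
\kappa(g)=\|g\|\|g^{-1}\|,\qquad
\osc(x)=\max\sigma(x)-\min\sigma(x)=2\min_{t\in\R}\|x-t\|.
\]
Then $\kappa$ is submultiplicative, $\osc$ is a seminorm, and $\kappa(e^x)=e^{\osc(x)}$. Segal's inequality $\|e^{x+y}\|\leq\|e^xe^y\|$ for $x,y\in C_s$ (see \cite{CPR}) gives
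\begin{equation}\label{segal}
\osc(x-y)\leq\log\kappa(e^xe^{-y}).
\end{equation}

\begin{nota}
Throughout, $\rho:A\to B\subseteq\B(\h)$ is a $*$-homomorphism of $C^*$-algebras, $N=\rho(A)'\cap B$, and $E:B\to N$ is a conditional expectation. With $\Ad_g(x)=gxg^{-1}$ we set
\[
S=B_s\cap\Ker(E),\qquad
\oo=\{\Ad_g\circ\rho:g\in G_B\},\qquad
\pi_X=\Ad_{e^X}\circ\rho\quad(X\in S).
\]
\end{nota}

The following splitting is due to Porta and Recht \cite{PR}.

\begin{thm}
The map $U_B\times S\times N_s\to G_B$, $(u,X,Y)\mapsto ue^Xe^Y$, is a bijection.
\end{thm}

Let $\pi=\Ad_g\circ\rho$ with $g=ue^Xe^Y$, and put $X_0=uXu^*$. Then $\pi=\Ad_u\circ\pi_X$, and $\Ad_{e^{-X_0}}\circ\pi=\Ad_u\circ\rho$ is a $*$-homomorphism. The element $X_0$ depends only on $\pi$. Indeed, any other choice of $g$ has the form $gn$ with $n\in G_N$, and the polar decomposition $e^Yn=we^{Y'}$ in $N$ gives $gn=(uw)e^{w^*Xw}e^{Y'}$.

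\begin{defn}
The operator $e^{-X_0}$ is the \textit{\textbf{canonical unitarizer}} of $\pi$, and
\[
\can(\pi)=\kappa(e^{-X_0})=e^{\osc(X)}.
\]
For $C=B$ or $C=\B(\h)$, the \textit{\textbf{similarity number}} of $\pi$ in $C$ is
\[
\Sim_C(\pi)=\inf\{\kappa(s):s\in G_C,\ \Ad_{s^{-1}}\circ\pi\text{ is a $*$-homomorphism}\}.
\]
\end{defn}

Haagerup's formula \cite[Theorem 1.10]{Ha} states that $\Sim_{\B(\h)}(\pi)=\|\pi\|_{c.b.}$. Hence
\begin{equation}\label{chain}
\|\pi\|_{c.b.}\leq\Sim_B(\pi)\leq\can(\pi)\qquad(\pi\in\oo).
\end{equation}
Each of these three numbers is the same for $\Ad_u\circ\pi_X$ as for $\pi_X$. It is therefore enough to study the homomorphisms $\pi_X$.

\subsection{Index and oscillation of a conditional expectation}\label{subindex}

Here $E:B\to N$ may be a conditional expectation onto any $C^*$-subalgebra, and $S=B_s\cap\Ker(E)$ as before.

\begin{defn}
The \textit{\textbf{index}} of $E$ (see \cite{PP,FK}) is
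\[
\Ind(E)=\inf\{K>0:a\leq KE(a)\text{ for all }a\geq0\}\in[1,\infty].
\]
The \textit{\textbf{oscillation constant}} of $E$ is
\[
\nu(E)=\sup\{\osc(a-E(a)):a\in B,\ 0\leq a\leq1\}.
\]
\end{defn}

By translating and scaling $a$, one sees that $\nu(E)$ is the least $\nu\geq0$ such that
\begin{equation}\label{nu}
\osc(X)\leq\nu\osc(X-Y)\qquad(X\in S,\ Y\in N_s).
\end{equation}

We identify $N^{**}$ with the weak$^*$ closure of $N$ in $B^{**}$. The normal conditional expectation $E^{**}:B^{**}\to N^{**}$ satisfies
\begin{equation}\label{bidual}
\Ind(E^{**})=\Ind(E),\qquad\nu(E^{**})=\nu(E).
\end{equation}
This follows from Kaplansky's density theorem, because the positive cone is weak$^*$ closed and $\osc$ is weak$^*$ lower semicontinuous. For an irreducible representation $\tau$ of $B$ on $\h_\tau$ we denote its central support by $z_\tau\in B^{**}$, and we identify $z_\tau B^{**}$ with $\B(\h_\tau)$.

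The next lemma expresses the norm of $\I-E$ through the index. The normalization in its proof is a standard device, see \cite{FK}.

\begin{lem}\label{index}
\begin{enumerate}
\item If $0<K<\Ind(E)$, there are $b\in B$ and $0<c<1/K$ such that $b\geq0$, $\|b\|=1$ and $E(b)=c1$.
\item With the convention $1/\infty=0$, we have $\nu(E)\leq\|(\I-E)|_{B_s}\|=2-2/\Ind(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $a\geq0$ with $a\not\leq KE(a)$, and then $\epsilon>0$ with $a\not\leq K(E(a)+\epsilon)$. The element
\[
a_1=(E(a)+\epsilon)^{-1/2}a(E(a)+\epsilon)^{-1/2}
\]
satisfies $\|a_1\|>K$ and $E(a_1)\leq1$. For $a_2=a_1+1-E(a_1)$ we get $a_2\geq a_1$ and $E(a_2)=1$. Take $b=a_2/\|a_2\|$.

(2) Let $x\in B_s$ be a contraction and $a=(1+x)/2$. Then
\[
x-E(x)=2(a-E(a))\leq2\big(1-1/\Ind(E)\big)a\leq2-2/\Ind(E).
\]
The same holds for $-x$, which bounds the norm from above. For $b$ as in (1), the contraction $x=2b-1$ has $\|x-E(x)\|\geq2-2c$, which gives the lower bound. Finally, $\osc(a-E(a))\leq\|(\I-E)(2a-1)\|$ whenever $0\leq a\leq1$.
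\end{proof}

We also need a variant of the subhomogeneity result \cite[Corollary 1.8]{FK}.

\begin{lem}\label{count}
Let $\tau$ be an irreducible representation of $B$. If $\tau(N)'$ contains $k$ pairwise orthogonal nonzero projections, then $k\leq\Ind(E)$. In particular, if the index is finite, then $\dim\tau(N)'\leq\Ind(E)^2$.
\end{lem}

\begin{proof}
We may assume that $K=\Ind(E)$ is finite. Choose unit vectors $\xi_1,\dots,\xi_k$ in the ranges of the projections and a primitive $k$-th root of unity $\zeta$. The vectors $\eta_j=k^{-1/2}\sum_l\zeta^{jl}\xi_l$, $1\leq j\leq k$, are orthonormal. The states $\omega_j=\langle\tau(\cdot)\eta_j,\eta_j\rangle$ agree on $N$, so $\psi=\omega_j\circ E$ does not depend on $j$, and $\omega_j\leq K\psi$. Let $p_j\in z_\tau B^{**}$ be the projection onto $\C\eta_j$. Passing to normal extensions, we obtain
\[
k=\sum_j\omega_j(p_j)\leq K\psi\Big(\sum_jp_j\Big)\leq K.
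\]
It follows that $\tau(N)'\cong\bigoplus_lM_{n_l}(\C)$ with $\sum_ln_l\leq K$.
\end{proof}

\section{Linearization of the similarity number}

As explained in \cite[Chapters 3 and 5]{MS}, the number $\log\Sim_C(\pi_X)$ is the distance from $e^{-2X}$ to $\exp(\rho(A)'\cap C_s)$ in the cone of positive invertible elements of $C$. This chapter compares it with the corresponding distance in the tangent space. The method, which combines Segal's inequality with differentiation at the identity, is the one behind the nearest point theorem of Conde and Larotonda \cite[Corollary 4.39]{CL}. We use it modulo scalars and keep track of the constants.

\begin{nota}
For $C=B$ or $C=\B(\h)$ and $X\in S$, let
\[
\delta_C(X)=\inf\{\osc(X-Y):Y\in\rho(A)'\cap C_s\}.
\]
\end{nota}

\begin{prop}\label{linear}
For every $X\in S$ we have
\begin{gather}
\Sim_C(\pi_X)=\inf\{\kappa(e^Xe^{-Y}):Y\in\rho(A)'\cap C_s\},\label{formula}\\
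\log\Sim_C(\pi_X)\geq\delta_C(X)=\lim_{t\to0^+}\frac1t\log\Sim_C(\pi_{tX}).\label{slope}
\end{gather}
\end{prop}

\begin{proof}
Write $s\in G_C$ as $s=e^Xg$. Then $\Ad_{s^{-1}}\circ\pi_X=\Ad_{g^{-1}}\circ\rho$, and this map preserves adjoints if and only if $gg^*\in\rho(A)'$. By the polar decomposition, this means that $g=e^{-Y}w$ with $Y\in\rho(A)'\cap C_s$ and $w\in U_C$. This proves \eqref{formula}.

The inequality in \eqref{slope} follows from \eqref{formula} and \eqref{segal}. Applied to $tX$, it shows that $t^{-1}\log\Sim_C(\pi_{tX})\geq\delta_C(X)$. For fixed $Y$ we have $e^{tX}e^{-tY}=e^{t(X-Y)}+O(t^2)$, and likewise for the inverses. Hence
\[
\log\Sim_C(\pi_{tX})\leq\log\kappa(e^{tX}e^{-tY})=t\osc(X-Y)+O(t^2),
\]
which gives the limit.
\end{proof}

\begin{thm}\label{exponent}
Let $C=B$ or $C=\B(\h)$.
\begin{enumerate}
\item For $X\in S$, we have $\can(\pi_X)=\Sim_C(\pi_X)$ if and only if $\osc(X)=\delta_C(X)$.
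\item For $\alpha\geq0$, we have $\can(\pi)\leq\Sim_C(\pi)^\alpha$ for all $\pi\in\oo$ if and only if $\osc(X)\leq\alpha\,\delta_C(X)$ for all $X\in S$.
\item The least $\alpha\geq0$ such that $\can(\pi)\leq\Sim_B(\pi)^\alpha$ for all $\pi\in\oo$ is $\nu(E)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\osc(X)=\delta_C(X)$, the equality follows from \eqref{chain} and \eqref{slope}. Conversely, suppose that $\Sim_C(\pi_X)=e^{\osc(X)}$. For $0<t<1$, formula \eqref{formula} and the submultiplicativity of $\kappa$ give
\[
\osc(X)=\log\Sim_C(\pi_X)\leq(1-t)\osc(X)+\log\Sim_C(\pi_{tX}).
\]
Thus $\osc(X)\leq t^{-1}\log\Sim_C(\pi_{tX})$, and in the limit $\osc(X)\leq\delta_C(X)$. The opposite inequality is obtained by taking $Y=0$.

(2) One direction is the inequality in \eqref{slope}. For the other, apply the assumption to $\pi_{tX}$, take logarithms, divide by $t$ and let $t\to0^+$.

(3) This follows from (2) and \eqref{nu}.
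\end{proof}

With $C=\B(\h)$, part (1) decides the question of Andruchow, Corach and Stojanoff for each individual homomorphism. The answer can be negative even when $A$ is commutative and $E$ is unique.

\begin{ex}
Let $A=\C^3$ act diagonally on $\C^3$, let $B=M_3(\C)$, and let $E$ take the diagonal of a matrix. The element
\[
X=\begin{pmatrix}0&2&1\\2&0&1\\1&1&0\end{pmatrix}\in S
\]
has eigenvalues $-2$ and $1\pm\sqrt3$, so $\osc(X)=3+\sqrt3$. The matrix $X+\diag(2,2,\frac12)$ is positive of rank one and has trace $\frac92$. Hence $\delta_B(X)\leq\frac92<\osc(X)$, and $\can(\pi_{tX})>\|\pi_{tX}\|_{c.b.}$ for every real $t\neq0$.
\end{ex}

\section{The optimal power of the completely bounded norm}

The aim of this chapter is to replace $\Sim_B(\pi)$ by $\|\pi\|_{c.b.}$ in Theorem \ref{exponent}(3). For injective algebras this is possible because of the following well-known fact. We then reduce expectations of finite index to the injective case, and finish with the sharpness of the bound.

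\begin{lem}\label{injective}
If $B\subseteq\B(\h)$ is an injective von Neumann algebra, then $\Sim_B(\pi)=\|\pi\|_{c.b.}$ for all $\pi\in\oo$.
\end{lem}

\begin{proof}
Let $\Psi:\B(\h)\to B$ be a conditional expectation. The map $\Ad_{s^{-1}}\circ\pi$ preserves adjoints if and only if $a=ss^*$ satisfies $\pi(x)a=a\pi(x^*)^*$ for all $x\in A$. In that case $\Psi(a)$ satisfies the same relation, and its spectrum lies in the convex hull of $\sigma(a)$. So $s$ can be replaced by $\Psi(a)^{1/2}\in G_B$, and $\kappa(\Psi(a)^{1/2})\leq\kappa(s)$.
\end{proof}

When $B$ is embedded in a larger algebra, the relative commutant of $\rho(A)$ may become much larger than the weak closure of $N$. For finite index we can avoid this by discarding a nowhere dense set of irreducible representations.

We use three standard facts about the spectrum $\widehat B$, for which see \cite[Sections 4.1 and 4.4]{Pe}.
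\begin{itemize}
\item For $b\in B$ the function $\tau\mapsto\|\tau(b)\|$ is lower semicontinuous on $\widehat B$.
\item Every open set $V\subseteq\widehat B$ is the spectrum $\{\tau:\tau(J)\neq0\}$ of a closed ideal $J$.
\item (Dauns--Hofmann) For every bounded continuous $f:V\to\C$ there is a central element $\widehat f$ of $J^{**}\subseteq B^{**}$ such that $\widehat fJ\subseteq J$ and $\widehat fz_\tau=f(\tau)z_\tau$ for all $\tau\in V$.
\end{itemize}

\begin{prop}\label{envelope}
Suppose that $\Ind(E)<\infty$. Then there is a central projection $z\in B^{**}$ with the following properties.
\begin{enumerate}
\item The algebra $W=zB^{**}$ is a direct product of type $\mathrm I$ factors, and $b\mapsto zb$ is injective on $B$.
\item The restriction $\widetilde E$ of $E^{**}$ to $W$ is a conditional expectation onto $(z\rho(A))'\cap W$. It satisfies $\widetilde E(zb)=zE(b)$ for $b\in B$, and $\nu(\widetilde E)\leq\nu(E)$.
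\end{enumerate}
\end{prop}

\begin{proof}
Put $D=\rho(A)$ and
\[
\Omega=\{\tau\in\widehat B:\ D'\cap z_\tau B^{**}\subseteq N^{**}\}.
\]
We show that every nonempty open set $V_0\subseteq\widehat B$ contains a nonempty open subset of $\Omega$.

\emph{A local basis.} Since $\tau(D)\subseteq\tau(N)'$, the dimensions of the algebras $\tau(D)$ are bounded by Lemma \ref{count}. Choose $\tau_0\in V_0$ for which $m=\dim\tau_0(D)$ is maximal, and $d_1,\dots,d_m\in D$ whose images form a basis of $\tau_0(D)$. The function
\[
\tau\mapsto\min\Big\{\Big\|\tau\Big(\sum_ic_id_i\Big)\Big\|:c\in\C^m,\ \max_i|c_i|=1\Big\}
\]
is positive at $\tau_0$. It is lower semicontinuous, because the minimum is taken over a compact set and the norms are Lipschitz in $c$ uniformly in $\tau$. So it exceeds some $\epsilon>0$ on an open neighbourhood $V_1\subseteq V_0$ of $\tau_0$. By maximality of $m$, the $\tau(d_i)$ form a basis of $\tau(D)$ for each $\tau\in V_1$. Thus for $d\in D$ and $\tau\in V_1$,
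\[
\tau(d)=\sum_ic_i(d,\tau)\tau(d_i),\qquad|c_i(d,\tau)|\leq\|d\|/\epsilon.
\]
These coefficients are continuous in $\tau$. To see this, let $\tau_\lambda\to\tau$ in $V_1$, and suppose that $c_i(d,\tau_\lambda)\to c_i$ for all $i$ along a subnet. Along this subnet $\|\tau_\lambda(d-\sum_ic_id_i)\|\to0$. Lower semicontinuity gives $\tau(d-\sum_ic_id_i)=0$, so $c_i=c_i(d,\tau)$.

\emph{A local average.} For $\tau\in V_1$ consider the bilinear form on $\tau(D)$ which sends $(x,y)$ to the trace of left multiplication by $xy$. Its matrix
\[
g_{ij}(\tau)=\sum_kc_k(d_id_jd_k,\tau)
\]
is continuous in $\tau$. If $f^l_{rs}$ are matrix units of $\tau(D)\cong\bigoplus_lM_{n_l}(\C)$, then the elements $n_l^{-1}f^l_{sr}$ form a dual basis for this form. In particular the form is nondegenerate. The inverse matrix $(g^{ij}(\tau))$ is continuous, and hence bounded on an open neighbourhood $V\subseteq V_1$ of $\tau_0$. The tensor formed from a basis and its dual basis does not depend on the basis. Therefore
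\[
\Phi_\tau(x):=\sum_{i,j}g^{ij}(\tau)\,\tau(d_i)x\tau(d_j)
=\sum_l\frac1{n_l}\sum_{r,s}f^l_{rs}\,x\,f^l_{sr}\qquad(x\in\B(\h_\tau)).
\]
The last expression shows that $\Phi_\tau$ is a projection onto $\tau(D)'$.

Let $J$ be the ideal with spectrum $V$, and define
\[
\Phi:J^{**}\to J^{**},\qquad\Phi(x)=\sum_{i,j}\widehat{g^{ij}}\,d_ixd_j.
\]
This map is weak$^*$ continuous, it maps $J$ into $J$, and $z_\tau\Phi(x)=\Phi_\tau(z_\tau x)$ for $\tau\in V$. If $x\in J$ and $d\in D$, the commutator $[\Phi(x),d]\in J$ vanishes in every irreducible representation of $J$, so it is zero. Hence $\Phi(J)\subseteq N$, and by continuity $\Phi(J^{**})\subseteq N^{**}$. For $\tau\in V$ we have $z_\tau B^{**}\subseteq J^{**}$, and $\Phi$ fixes every element of $D'\cap z_\tau B^{**}$. This proves that $V\subseteq\Omega$.

\emph{The algebra $W$.} Put $z=\sum_{\tau\in\Omega}z_\tau$, so that $W=\prod_{\tau\in\Omega}\B(\h_\tau)$. For $0\neq b\in B$, the nonempty open set $\{\tau:\tau(b)\neq0\}$ meets $\Omega$. This gives (1).

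Since $N^{**}$ is weak$^*$ closed, the definition of $\Omega$ gives $D'\cap W\subseteq N^{**}$. In particular $z\in N^{**}$. As $N^{**}$ commutes with $D$, we conclude that $D'\cap W=zN^{**}$. Now (2) follows from the identity $E^{**}(zx)=zE^{**}(x)$ and from \eqref{bidual}, since the oscillation of an element in $W$ is at most its oscillation in $B^{**}$.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Assume one of the following:
\begin{itemize}
\item $\Ind(E)<\infty$, with $B$ an arbitrary $C^*$-algebra;
\item $B$ is an injective von Neumann algebra or, more generally, $\Sim_B(\pi)=\|\pi\|_{c.b.}$ for all $\pi\in\oo$.
\end{itemize}
Then every $\pi\in\oo$ satisfies
\[
\|\pi\|_{c.b.}\leq\can(\pi)\leq\|\pi\|_{c.b.}^{\nu(E)}\leq\|\pi\|_{c.b.}^{\,2-2/\Ind(E)}.
\]
Moreover, $\nu(E)$ is the least $\alpha\geq0$ such that $\can(\pi)\leq\|\pi\|_{c.b.}^\alpha$ for all $\pi\in\oo$.
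\end{thm}

\begin{proof}
The first inequality is \eqref{chain}, and the third follows from Lemma \ref{index}. Under the second assumption, the middle inequality follows from Theorem \ref{exponent}(3) and Lemma \ref{injective}.

Under the first assumption, take $z$, $W$ and $\widetilde E$ from Proposition \ref{envelope}, and let $X\in S$. Then $zX\in\Ker(\widetilde E)$, and conjugating $z\rho$ by the exponential of $zX$ in $W$ gives $z\pi_X$. The embedding $b\mapsto zb$ is completely isometric and preserves spectra. Since $W$ is injective, the case already proved yields
\[
\can(\pi_X)=\can(z\pi_X)\leq\|z\pi_X\|_{c.b.}^{\nu(\widetilde E)}\leq\|\pi_X\|_{c.b.}^{\nu(E)}.
\]

Finally, if $\can(\pi)\leq\|\pi\|_{c.b.}^\alpha$ on $\oo$, then $\can(\pi)\leq\Sim_B(\pi)^\alpha$ on $\oo$ by \eqref{chain}. Hence $\alpha\geq\nu(E)$ by Theorem \ref{exponent}(3).
\end{proof}

By Lemma \ref{index}, the condition $\|\I-E\|=1$ implies $\Ind(E)\leq2$. We thus obtain the equality in \cite[Theorem 5.3]{MS} with no assumption on $B$.

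\begin{cor}\label{indextwo}
If $\Ind(E)\leq2$, and in particular if $\|\I-E\|=1$, then $\can(\pi)=\|\pi\|_{c.b.}$ for all $\pi\in\oo$.
\end{cor}

\subsection{Sharpness at every scale}

The optimality of $\nu(E)$ was obtained from homomorphisms close to $\rho$. We now show that, when $N$ is large enough, the bound cannot be improved far from $\rho$ either. For a nonzero projection $p\in N$, let $E_p:pBp\to pNp$ be the restriction of $E$.

\begin{prop}\label{sharp}
Let $p,q\in N$ be nonzero orthogonal projections, and put
\[
\theta=2-\frac1{\Ind(E_p)}-\frac1{\Ind(E_q)}.
\]
Then $\sup\{\can(\pi):\pi\in\oo,\ \Sim_B(\pi)\leq R\}\geq R^\theta$ for every $R>1$. In particular $\nu(E)\geq\theta$.
\end{prop}

\begin{proof}
Let $\epsilon>0$. Lemma \ref{index}(1) provides a positive $b_p\in pBp$ of norm one with $E(b_p)=c_pp$ and $c_p<1/\Ind(E_p)+\epsilon$. Choose $b_q$ and $c_q$ in the same way. The elements
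\[
X=(b_p-c_pp)-(b_q-c_qq)\in S,\qquad
Y=(\tfrac12-c_p)p-(\tfrac12-c_q)q\in N_s
\]
commute, and $X-Y=(b_p-\frac12p)-(b_q-\frac12q)$ has norm at most $\frac12$. For $t=\log R$, formula \eqref{formula} gives $\Sim_B(\pi_{tX})\leq e^{t\osc(X-Y)}\leq R$. The spectrum of $X$ contains $1-c_p$ and $c_q-1$, so $\can(\pi_{tX})\geq R^{\theta-2\epsilon}$. The last claim follows from Theorem \ref{exponent}(3).
\end{proof}

\begin{cor}
In the situation of Theorem \ref{main}, suppose that $N$ contains two isometries with orthogonal ranges. This holds, for instance, if $B=\B(\h)$ and $\rho$ has infinite multiplicity. Then $\nu(E)=2-2/\Ind(E)$, and for every $R>1$
\[
\sup\{\can(\pi):\pi\in\oo,\ \|\pi\|_{c.b.}\leq R\}=R^{\,2-2/\Ind(E)}.
\]
\end{cor}

\begin{proof}
If $v\in N$ is an isometry and $p=vv^*$, then $x\mapsto vxv^*$ is an isomorphism of $B$ onto $pBp$ which carries $E$ to $E_p$. So $\Ind(E_p)=\Ind(E)$. Now apply Proposition \ref{sharp}, \eqref{chain} and Theorem \ref{main}.
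\end{proof}

\begin{ex}
Let $A=\C^n$ act diagonally on the first factor of $\h=\C^n\otimes\C^2$, let $B=\B(\h)$, and let $E$ take the block diagonal. Then $E$ is the average of the conjugations by a cyclic unitary group of order $n$, so $\Ind(E)\leq n$. For $p=1\otimes\diag(1,0)$ and $q=1-p$, Lemma \ref{count} gives $\Ind(E_p),\Ind(E_q)\geq n$. The best exponent is therefore $2-2/n$. The same number appears as the norm of $\I-E$ in the work of Bhatia, Choi and Davis \cite{BCD}.
\end{ex}

\begin{ex}\label{square}
Let $A=M_2(\C)$ act on the first factor of $\h=\C^2\otimes\C^2$, let $B=\B(\h)$, and let $E(x\otimes y)=x_{11}\,1\otimes y$. Put
\[
X=\diag(0,1)\otimes\diag(1,-1)\in S,\qquad Y=\tfrac12\,1\otimes\diag(1,-1)\in N_s.
\]
These elements commute, $\osc(X)=2$ and $\osc(X-Y)=1$. So $\can(\pi_{tX})=e^{2t}$ and $\|\pi_{tX}\|_{c.b.}\leq e^t$ for $t>0$. By Theorem \ref{main},
\[
\can(\pi_{tX})=\|\pi_{tX}\|_{c.b.}^2=e^{2t}.
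\]
\end{ex}

\section{Orbits on which the canonical unitarizer is minimal}

We now determine when $\can(\pi)=\|\pi\|_{c.b.}$ holds on all of $\oo$. The main step is to classify the conditional expectations with $\nu(E)\leq1$. Under the stronger condition $\|\I-E\|\leq1$, positive projections were described by St{\o}rmer \cite{St}. Working modulo scalars produces exactly one further family. Up to Theorem \ref{class}, the subalgebra $N$ is arbitrary, as in Subsection \ref{subindex}.

\begin{defn}
We say that $E$ is of \textit{\textbf{scalar type}} if there is a character $\chi$ of $N$ such that $nX=\chi(n)X$ for all $n\in N$ and $X\in S$.
\end{defn}

Examples are states, where $N=\C1$, and direct sums of a state with an identity map.

\begin{nota}
For $0\neq X\in S$ we put $r(X)=\max\sigma(X)/\osc(X)$.
\end{nota}

Since $S$ contains no nonzero scalars, $r$ is well defined and continuous. It is invariant under positive scaling, and $r(-X)=1-r(X)$. The next lemma gives it a much larger invariance. The pair of states in the proof is the usual witness of a best approximation, compare \cite{Ri}.

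\begin{lem}\label{ratio}
Suppose that $\nu(E)\leq1$, and let $0\neq X\in S$. Then $r(e^YXe^Y)=r(X)$ for all $Y\in N_s$. If $p\in N$ is a projection with $pXp\neq0$, then $r(pXp)=r(X)$.
\end{lem}

\begin{proof}
Put $X_t=e^{tY}Xe^{tY}\in S\setminus\{0\}$, $\alpha(t)=\max\sigma(X_t)$ and $\beta(t)=-\min\sigma(X_t)$. The functions $\alpha$ and $\beta$ are locally Lipschitz. Fix a point $t$ at which both are differentiable.

By \eqref{nu} and the Hahn--Banach theorem, there is a real linear functional $\varphi$ on $B_s$ with
\[
|\varphi|\leq\osc,\qquad\varphi|_{N_s}=0,\qquad\varphi(X_t)=\osc(X_t).
\]
We have $\|\varphi\|\leq2$ and $\varphi(1)=0$. The Jordan decomposition therefore has the form $\varphi=c(\omega_+-\omega_-)$, with states $\omega_\pm$ and $0<c\leq1$. The equality $\varphi(X_t)=\osc(X_t)$ forces
\[
c=1,\qquad\omega_+(X_t)=\alpha(t),\qquad\omega_-(X_t)=-\beta(t).
\]
Also, $\omega_+$ and $\omega_-$ agree on $N$.

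The state $\omega_+$ vanishes on the positive element $\alpha(t)-X_t$. By the Cauchy--Schwarz inequality, $\omega_+(YX_t)=\omega_+(X_tY)=\alpha(t)\omega_+(Y)$. The function $s\mapsto\alpha(s)-\omega_+(X_s)$ is nonnegative and vanishes at $t$, so
\[
\alpha'(t)=\omega_+(YX_t+X_tY)=2\alpha(t)\omega_+(Y).
\]
In the same way $\beta'(t)=2\beta(t)\omega_-(Y)$. Since $\omega_+(Y)=\omega_-(Y)$, the derivative of $\alpha/(\alpha+\beta)$ vanishes at $t$. Thus the locally Lipschitz function $t\mapsto r(X_t)$ has derivative zero almost everywhere, and it is constant.

For the last claim take $Y=-s(1-p)$. Then $e^YXe^Y\to pXp$ in norm as $s\to\infty$.
\end{proof}

\begin{thm}\label{class}
A conditional expectation $E$ satisfies $\nu(E)\leq1$ if and only if $\Ind(E)\leq2$ or $E$ is of scalar type.
\end{thm}

\begin{proof}
If $\Ind(E)\leq2$, then $\nu(E)\leq1$ by Lemma \ref{index}. Let $E$ be of scalar type, let $X\in S$ and $Y\in N_s$, and put $Y_0=Y-\chi(Y)$. Then $Y_0X=XY_0=0$, so $\sigma(X)\subseteq\sigma(X-Y_0)\cup\{0\}$. The state $\chi\circ E$ vanishes on $X-Y_0$, so $0$ lies in the convex hull of $\sigma(X-Y_0)$. Hence $\osc(X)\leq\osc(X-Y_0)=\osc(X-Y)$, and $\nu(E)\leq1$.

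Conversely, let $\nu(E)\leq1$. Both alternatives pass from $E^{**}$ to $E$. By \eqref{bidual} we may therefore assume that $N$ is a von Neumann algebra.

Suppose first that $r=\frac12$ on $S\setminus\{0\}$. Then for $x\in B_s$,
\[
2\|x-E(x)\|=\osc(x-E(x))\leq\osc(x)\leq2\|x\|,
\]
and $\Ind(E)\leq2$ by Lemma \ref{index}.

Otherwise fix $X\in S\setminus\{0\}$ with $r(X)\neq\frac12$, and let $p\in N$ be a projection. If $pXp$ and $(1-p)X(1-p)$ were both zero, the unitary $2p-1$ would conjugate $X$ to $-X$, giving $r(X)=\frac12$. So for one of $q=p$ and $q=1-p$, the element $Z=qXq\in S$ is nonzero. By Lemma \ref{ratio}, $r(Z)=r(X)\neq\frac12$.

Suppose that $0\neq T\in S$ and $qTq=0$. Lemma \ref{ratio} gives $r(Z+tT)=r(Z)$ for all $t\in\R$. Dividing the argument by $|t|$ and letting $t\to\pm\infty$, we get
\[
r(T)=r(Z)=r(-T)=1-r(T),
\]
which contradicts $r(Z)\neq\frac12$. So there is no such $T$. Taking $T=X'-qX'q$, we conclude that $X'=qX'q$ for every $X'\in S$.

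Consequently, left multiplication by $p$ is either the identity on all of $S$ or zero on all of $S$. The projections span a norm dense subspace of $N$, so each $n\in N$ acts on $S$ as a scalar $\chi(n)$. Since $S\neq0$, the map $\chi$ is a character.
\end{proof}

We return to the case $N=\rho(A)'\cap B$.

\begin{cor}\label{answer}
For an arbitrary $C^*$-algebra $B$, the equality $\can(\pi)=\|\pi\|_{c.b.}$ holds for all $\pi\in\oo$ if and only if
\begin{itemize}
\item $\Ind(E)\leq2$, or
\item $E$ is of scalar type and $\Sim_B(\pi)=\|\pi\|_{c.b.}$ for all $\pi\in\oo$.
\end{itemize}
\end{cor}

\begin{proof}
If the equality holds, the three numbers in \eqref{chain} coincide. Then $\nu(E)\leq1$ by Theorem \ref{exponent}(3), and Theorem \ref{class} applies. The converse follows from Theorems \ref{class} and \ref{main}.
\end{proof}

The condition on $\Sim_B$ is automatic for injective $B$. Theorem \ref{nobound} will show that it cannot be omitted in general.

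\subsection{The algebra of all bounded operators}

For $B=\B(\h)$ the answer does not depend on the choice of $E$. When it is negative, the best exponent stays a definite distance away from $1$.

\begin{thm}\label{gap}
Let $B=\B(\h)$. If $\rho$ is irreducible or $\dim\rho(A)\leq2$, then $\can(\pi)=\|\pi\|_{c.b.}$ for all $\pi\in\oo$. In every other case this equality fails for some $\pi\in\oo$, and the best exponent satisfies
\[
\nu_0:=\frac{6+4\sqrt6}{15}\leq\nu(E)\leq2.
\]
Both bounds are attained.
\end{thm}

\begin{proof}
If $\rho$ is irreducible, then $N=\C1$ and $\nu(E)\leq1$. If $\dim\rho(A)\leq2$, then $\rho(A)$ is spanned by $1$ and a self-adjoint unitary $v$, which is central in $N$. Then $E(x)=E(\frac12(x+vxv))=\frac12(x+vxv)$, so $\Ind(E)\leq2$. In both cases Theorem \ref{main} gives the equality.

Assume from now on that $N\neq\C1$ and $\dim N'\geq3$. Since $\nu_0>1$, by Theorem \ref{main} it suffices to prove $\nu(E)\geq\nu_0$. We will use the function
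\[
h(u)=\tfrac34u+\sqrt{u-\tfrac{15}{16}u^2}
=\tfrac25+\tfrac34\big(u-\tfrac8{15}\big)+\sqrt{\tfrac4{15}-\tfrac{15}{16}\big(u-\tfrac8{15}\big)^2}.
\]
By the Cauchy--Schwarz inequality, its maximum on $[0,1]$ is $\frac25+\sqrt{\frac4{15}\cdot\frac85}=\nu_0$, attained at $u=(8+2\sqrt6)/15$. We write $\xi\eta^*$ for the operator $\langle\cdot,\eta\rangle\xi$.

Suppose first that $N'$ is a factor other than $M_2(\C)$. It then contains three pairwise orthogonal nonzero projections. Take a projection $p\in N\setminus\{0,1\}$. The restrictions of the factor $N'$ to $p\h$ and to $(1-p)\h$ are faithful, so $E_p$ and $E_{1-p}$ have index at least $3$ by Lemma \ref{count}. Proposition \ref{sharp} gives $\nu(E)\geq\frac43>\nu_0$.

In the two remaining cases we construct the following data:
\begin{itemize}
\item a projection $p\in N\setminus\{0,1\}$ and an operator $0\leq b\leq p$ whose spectrum on $p\h$ contains $0$, such that $E(b)=\beta p$ with $\beta\geq\frac12$;
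\item unit vectors $\xi_n\in p\h$ and $\eta\in(1-p)\h$ such that $\langle b\xi_n,\xi_n\rangle\to1$ and $E(b^{1/2}\xi_n\eta^*)=0$.
\end{itemize}

If $N$ is not a factor, let $p$ be a nontrivial central projection of $N$. Then $E$ vanishes on $pB(1-p)$. If $E_p$ and $E_{1-p}$ were both identity maps, $N'$ would have dimension $2$. So we may assume that there is a nonzero $X\in S\cap pBp$. After multiplying $X$ by a nonzero real number, the convex hull of its spectrum on $p\h$ is $[-\beta,1-\beta]$ with $\beta\geq\frac12$. Take $b=X+\beta p$, approximate eigenvectors $\xi_n$ of $b$ for the value $1$, and any unit vector $\eta\in(1-p)\h$.

If $N'\cong M_2(\C)$, then $\h=\C^2\otimes\kk$ and $N=1\otimes\B(\kk)$ with $\dim\kk\geq2$. As $E(x\otimes1)$ is central in $N$, we have $E(x\otimes y)=\varphi(x)\,1\otimes y$ for a state $\varphi$. Let $\epsilon_1,\epsilon_2$ be an orthonormal eigenbasis for the density matrix of $\varphi$, with $\beta=\varphi(\epsilon_1\epsilon_1^*)\geq\frac12$. Let $\zeta_1,\zeta_2\in\kk$ be orthonormal. Take
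\[
p=1\otimes\zeta_1\zeta_1^*,\qquad b=\epsilon_1\epsilon_1^*\otimes\zeta_1\zeta_1^*,\qquad
\xi_n=\epsilon_1\otimes\zeta_1,\qquad\eta=\epsilon_2\otimes\zeta_2.
\]

Given these data and $u\in[0,1]$, put $w_n=\sqrt u\,b^{1/2}+\sqrt{1-u}\,\xi_n\eta^*$. Then $w_nw_n^*=ub+(1-u)\xi_n\xi_n^*\leq1$. Hence $Z_n=w_n^*w_n-E(w_n^*w_n)$ satisfies $\osc(Z_n)\leq\nu(E)$. Explicitly,
\[
Z_n=u(b-\beta p)+\sqrt{u(1-u)}\,\big(b^{1/2}\xi_n\eta^*+\eta\xi_n^*b^{1/2}\big)+(1-u)\big(\eta\eta^*-E(\eta\eta^*)\big).
\]
Compressing to $p\h$ gives $\min\sigma(Z_n)\leq-u\beta$, so $\nu(E)\geq\max\sigma(Z_n+u\beta)$. Now compress $Z_n+u\beta$ to the span of $\xi_n$ and $\eta$. We have $\langle Z_n\eta,\eta\rangle\geq0$, $\beta\geq\frac12$ and $\langle b^{1/2}\xi_n,\xi_n\rangle\to1$. In the limit we obtain
\[
\nu(E)\geq\max\sigma\begin{pmatrix}u&\sqrt{u(1-u)}\\ \sqrt{u(1-u)}&u/2\end{pmatrix}=h(u).
\]
This proves $\nu(E)\geq\nu_0$.

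The value $2$ occurs in Example \ref{square}. For the value $\nu_0$, let $A=M_2(\C)\oplus\C$ act on $\C^3$, and let $E$ be the trace-preserving expectation. By convexity, the supremum defining $\nu(E)$ is attained at a projection $a$. Replacing $a$ by $1-a$ if necessary, we may assume that $a$ has rank one. Since $E$ commutes with conjugation by $U_A$, we may also assume that the range of $a$ is spanned by $(\sqrt u,0,\sqrt{1-u})$. The eigenvalues of $a-E(a)$ are then $-\frac u2$ and $\frac u4\pm\sqrt{u-\frac{15}{16}u^2}$. Therefore
\[
\osc(a-E(a))\leq\max\{h(u),4/\sqrt{15}\}\leq\nu_0.\qedhere
\]
\end{proof}

\section{A factor in which no bound holds}

This last chapter shows that Theorem \ref{main} fails if both of its assumptions are removed, even for a faithful normal expectation on a factor.

Pisier showed that $\Sim_B(\pi)$ is not controlled by $\|\pi\|_{c.b.}$ in general von Neumann algebras \cite{Pi2}, and he gave an explicit example in the factor used below \cite{Pi3}. The relative commutant in that example is not the range of a conditional expectation, so no canonical unitarizer is defined there. We need an example that has one, and we arrange for the relative commutant to be trivial. The device of moving the root of a tree comes from Pytlik and Szwarc \cite{PS}, and the use of the regular representation is Fell's absorption principle.

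\begin{lem}\label{tree}
There are a countable group $\Gamma$, an irreducible unitary representation $\vartheta$ of $\Gamma$ on a separable Hilbert space $\kk$, and projections $p_n\in\B(\kk)\setminus\{0,1\}$ such that
\[
\|\vartheta(g)p_n\vartheta(g)^*-p_n\|\leq\frac4{\sqrt n}\qquad(g\in\Gamma,\ n\geq1).
\]
\end{lem}

\begin{proof}
Let $\Gamma_n$ be cyclic of order $n+1$, and let $\Gamma=\Z*\Gamma_1*\Gamma_2*\cdots$. Consider the graph whose vertex set is the disjoint union of $V=\Gamma/\Z$ and the sets $V_n=\Gamma/\Gamma_n$, with an edge from $g\Z$ to $g\Gamma_n$ for each $g$ and $n$. This is a Bass--Serre tree of the free product \cite[Chapter I]{Se}. The group $\Gamma$ acts freely on its edges, and each vertex in $V_n$ has $n+1$ neighbours, all in $V$.

Let $\vartheta$ be the permutation representation on $\kk=\ell^2(V)$, and let $o\in V$ be the trivial coset. An element that fixes two vertices fixes an edge, so $\Z$ acts freely on $V\setminus\{o\}$. The $\Z$-invariant vectors in $\kk$ are therefore the multiples of $\delta_o$. Every operator in $\vartheta(\Gamma)'$ thus maps the cyclic vector $\delta_o$ to a multiple of itself, and is scalar. So $\vartheta$ is irreducible.

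Fix $n$. For $x\in V$ and $v\in V_n$, let $v_x$ be the neighbour of $v$ on the path from $v$ to $x$. Define
\[
T_x:\ell^2(V_n)\to\kk,\qquad T_x\delta_v=\frac1{\sqrt n}\sum_{w\sim v,\ w\neq v_x}\delta_w.
\]
The sum runs over the $n$ children of $v$ in the tree rooted at $x$. Different vertices have disjoint sets of children, and the root is not a child. So $T_x$ is an isometry whose range is orthogonal to $\delta_x$. By construction, $\vartheta(g)T_xT_x^*\vartheta(g)^*=T_{gx}T_{gx}^*$.

For $x,y\in V$ we have
\[
(T_x-T_y)\delta_v=n^{-1/2}(\delta_{v_y}-\delta_{v_x}),
\]
which is zero unless $v$ lies on the path from $x$ to $y$. On the vertices of $V_n$ along this path, both $v\mapsto v_x$ and $v\mapsto v_y$ are injective. Hence $\|T_x-T_y\|\leq2/\sqrt n$ and $\|T_xT_x^*-T_yT_y^*\|\leq4/\sqrt n$. Take $p_n=T_oT_o^*$.
\end{proof}

\begin{thm}\label{nobound}
Let $F$ be the free group of countably infinite rank, let $A=C^*(F)$, and let $B$ be the $\mathrm{II}_\infty$ factor $\B(\kk)\,\overline\otimes\,L(F)$. There is a $*$-homomorphism $\rho:A\to B$ with $\rho(A)'\cap B=\C1$, and there are $\pi_n\in\oo$, such that for every state $E$ on $B$
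\[
\can(\pi_n)=\Sim_B(\pi_n)=n^{1/4},\qquad\|\pi_n\|_{c.b.}\leq\big(1+4n^{-1/4}\big)^2.
\]
\end{thm}

\begin{proof}
Choose a surjection $F\to\Gamma$ which sends two of the free generators, $a$ and $b$, to the identity. Regard $\vartheta$ as a representation of $F$. On $\h=\kk\otimes\ell^2(F)$ put
\[
\rho(g)=\vartheta(g)\otimes\lambda(g)\qquad(g\in F),
\]
where $\lambda$ is the left regular representation.

Every nontrivial element of $F$ has a cyclic centralizer, and hence infinitely many conjugates under $\langle a,b\rangle$. Fourier coefficients in $L(F)$ are square summable, so $\{\lambda(a),\lambda(b)\}'\cap L(F)=\C1$. An element of $\rho(A)'\cap B$ commutes with $1\otimes\lambda(a)$ and $1\otimes\lambda(b)$. Its matrix entries in $L(F)$ are therefore scalars, and it has the form $y\otimes1$. Then $y\in\vartheta(F)'=\C1$. This shows that $N=\C1$.

With $p_n$ as in Lemma \ref{tree}, define projections on $\h$ by
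\[
P_n=p_n\otimes1\in B,\qquad
Q_n(\xi\otimes\delta_g)=\vartheta(g)p_n\vartheta(g)^*\xi\otimes\delta_g.
\]
Then $\|P_n-Q_n\|\leq4/\sqrt n$. Moreover $Q_n\in\rho(A)'$, since for $f,g\in F$
\[
Q_n\rho(f)(\xi\otimes\delta_g)=\vartheta(fg)p_n\vartheta(g)^*\xi\otimes\delta_{fg}=\rho(f)Q_n(\xi\otimes\delta_g).
\]

Let $t=\frac14\log n$ and $\pi_n=\Ad_{e^{tP_n}}\circ\rho$. Then $\pi_n=\pi_X$ for $X=t(P_n-E(P_n))\in S$, and $\osc(X)=t$. As $N=\C1$, formula \eqref{formula} gives $\Sim_B(\pi_n)=\can(\pi_n)=n^{1/4}$. On the other hand,
\[
\|e^{tP_n}e^{-tQ_n}-1\|\leq\|e^{tP_n}-e^{tQ_n}\|=(e^t-1)\|P_n-Q_n\|\leq4n^{-1/4},
\]
and the same estimate holds with $P_n$ and $Q_n$ exchanged. Formula \eqref{formula} for $C=\B(\h)$ now gives $\|\pi_n\|_{c.b.}\leq\kappa(e^{tP_n}e^{-tQ_n})\leq(1+4n^{-1/4})^2$.
\end{proof}

\begin{rem}
No such example exists in a finite von Neumann algebra. There $\Sim_B(\pi)\leq\|\pi\|^2$ by \cite{Mi}, so Theorem \ref{exponent}(3) gives $\can(\pi)\leq\|\pi\|^4$ for every $E$. For an arbitrary $B$, Theorem \ref{exponent}(2) identifies the best power of $\|\pi\|_{c.b.}$ as the supremum of $\osc(X)/\delta_{\B(\h)}(X)$ over $X\in S\setminus\{0\}$. We do not know whether every non-injective properly infinite von Neumann algebra admits a pair $(\rho,E)$ for which this supremum is infinite.
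\end{rem}

\end{document}
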